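\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dist}{dist}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Lipschitz games at the square-root threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azrieli and Shmaya proved that a game with $n$ players and $m$ strategies per player admits a pure $\ep$-equilibrium if no player can change an opponent's payoff by more than $\ep/\sqrt{8n\log(2mn)}$. We prove that $\ep/\bigl(10\sqrt n\,(8+\log m)\bigr)$ suffices. For every fixed $m\ge2$ this is optimal up to a constant factor. We also give games without pure $\ep$-equilibrium for every $m\ge 2$, and thereby locate the threshold for all $m$ and $n$ up to a factor $O((\log n)^{1/4})$. The existence proof uses linear algebra in place of the probabilistic method.
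\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

In a game with many players, each of whom has little influence on the others, one expects that randomization can be dispensed with. Azrieli and Shmaya~\cite{AS} made this precise. They measure influence by the \emph{Lipschitz constant} of the game, the largest amount by which one player can move the payoff of another. For games with $n$ players and a fixed number of strategies, they showed that a Lipschitz constant of $o(1/\sqrt{n\log n})$ guarantees a pure $\ep$-equilibrium when $n$ is large, and that a Lipschitz constant of order $1/\sqrt n$ does not.

This paper closes the gap between these two bounds. We prove that a Lipschitz constant of $o(1/\sqrt n)$ is enough (Theorem~\ref{yes}), so that this condition is both necessary and sufficient (Corollary~\ref{yes-corollary}). We also study the dependence on the number $m$ of strategies. For $m\le 2^n$ we construct games with Lipschitz constant $O(1/\sqrt{n\log m})$ and no pure approximate equilibrium (Theorem~\ref{no}). The threshold is then known up to an absolute constant when $m$ is bounded and when $m$ is at least a fixed power of $n$. In between we do not determine it exactly: a factor of at most $O((\log n)^{1/4})$ remains.

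The study of pure equilibria in large games goes back to Schmeidler~\cite{Sch}, who considered a continuum of players. For finitely many players the standard tool is Kalai's \emph{self-purification}~\cite{Kal}: draw a profile from a mixed equilibrium and use concentration to show that it is likely to be an approximate equilibrium. This is the method of~\cite{AS} and of Deb and Kalai~\cite{DK}, and the factor $\sqrt{\log n}$ is the price of a union bound over the players. As far as we know, the existence bound of~\cite{AS} has not been improved for general games. Goldberg and Katzman~\cite{GK1,GK2} take it as the starting point for their results on the complexity of finding such equilibria.

Removing the cost of a union bound is a familiar task in discrepancy theory, where the model result is Spencer's theorem~\cite{Spe}. A connection between that theory and approximate equilibria was first drawn by Arieli and Babichenko~\cite{AB}. When payoffs are sums of pairwise interactions, Spencer's theorem does round a mixed equilibrium to a good pure one (Proposition~\ref{polymatrix}). For general payoffs no such rounding exists. There are games with a unique Nash equilibrium in whose support every profile loses the full factor $\sqrt{\log n}$ (Example~\ref{example}).

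Our proof therefore does not start from a mixed equilibrium. Assuming that no pure $\ep$-equilibrium exists, we build a matrix that is singular by a dimension count and nonsingular by a norm estimate. Several ingredients are borrowed from other fields. The combination of anticommuting signs with a dimension count is that of Huang's proof of the sensitivity conjecture~\cite{Hua}. The matrix is a discrete relative of Witten's deformed operator~\cite{Wit}. Potentials that blow up near the faces of a box were used in a similar way by Wang, Xie and Yu~\cite{WXY} in their proof of Gromov's cube inequality, and our normalization of the potential resembles the regularizers in Pesenti and Vladu's proof of Spencer's theorem~\cite{PV}. None of these results is used as a black box.

Section~\ref{sec-main} gives the definitions and states the results. Section~\ref{sec-proof-yes} reduces the existence theorem to a discrete fixed point theorem, which is proved in Section~\ref{sec-proof-fixed}. Section~\ref{sec-proof-no} constructs the games without pure approximate equilibria. Section~\ref{sec-strategy} discusses large strategy sets and what is left open. Appendix~\ref{sec-purification} shows that self-purification cannot give our result.

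\section{Main results}\label{sec-main}

We follow the notation of~\cite{AS}. A game has players $1,\dots,n$, finite nonempty strategy sets $A_1,\dots,A_n$, and payoff functions $f_i:A\to\bbr$, where $A=\prod_iA_i$. A profile $a\in A$ is a \emph{pure $\ep$-equilibrium} if $f_i(s,a_{-i})\le f_i(a)+\ep$ for every player $i$ and every $s\in A_i$. Logarithms are natural unless a base is shown.

\begin{definition}
A game belongs to $L(n,m,\delta)$ if it has $n$ players, each with at most $m$ strategies, and
\[|f_i(s,a_{-i})-f_i(s,a'_{-i})|\le\delta\]
for every player $i$, every $s\in A_i$, and all $a_{-i},a'_{-i}$ that differ in the strategy of one opponent. The least such $\delta$ is the \emph{Lipschitz constant} of the game.
\end{definition}

Azrieli and Shmaya~\cite{AS} proved that every game in $L(n,m,\delta)$ has a pure $\ep$-equilibrium if
\begin{equation}\label{old}
\delta\le\frac{\ep}{\sqrt{8n\log(2mn)}}\qquad\text{or}\qquad\delta\le\frac{\ep}{2n}.
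\end{equation}
Our main result has no logarithm of the number of players.

\begin{theorem}\label{yes}
Let $\ep>0$ and $m,n\in\bbn$. If
\[\delta\le\frac{\ep}{10\sqrt n\,(8+\log m)},\]
then every game in $L(n,m,\delta)$ has a pure $\ep$-equilibrium.
\end{theorem}

The counterexamples in~\cite{AS} treat the two extreme cases $m=2$ and $m=2^{n/2}$. The next theorem interpolates between them. A game is \emph{polymatrix} if its payoffs have the form $f_i(a)=\sum_{j\ne i}f_{ij}(a_i,a_j)$.

\begin{theorem}\label{no}
Let $\delta>0$ and $m,n\ge2$. There is a polymatrix game in $L(n,m,\delta)$ with no pure $\ep$-equilibrium for
\[\ep=\frac{\delta}{102}\sqrt{n\min\{n,\log m\}}.\]
\end{theorem}

Together the two theorems settle the case of a fixed number of strategies.

\begin{corollary}\label{yes-corollary}
Fix $m\ge2$ and let $\delta:\bbn\to(0,\infty)$. The following are equivalent.
\begin{enumerate}
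\item For every $\ep>0$ and all sufficiently large $n$, every game in $L(n,m,\delta(n))$ has a pure $\ep$-equilibrium.
\item $\delta(n)=o(1/\sqrt n)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem~\ref{yes} remains true if $\delta$ bounds only the effect of one opponent on the \emph{differences} $f_i(s,a_{-i})-f_i(s',a_{-i})$. As in~\cite{AS}, where this variant is credited to Myerson, it suffices to subtract from $f_i$ the payoff of a fixed strategy of player $i$.
\end{remark}

\begin{remark}
Corollary~\ref{yes-corollary} is unchanged if payoffs are required to be bounded. Replacing $f_i(a)$ by $\max\{-1,\,f_i(a)-\max_sf_i(s,a_{-i})\}$ puts the payoffs in $[-1,0]$, at most doubles the Lipschitz constant, and preserves the set of pure $\ep$-equilibria for $\ep<1$.
\end{remark}

\section{Proof of Theorem~\ref{yes}}\label{sec-proof-yes}

Suppose that the players are given a public forecast $y$ of the payoff of every strategy, and that each of them best-responds to the forecast. If the resulting profile makes the forecast nearly correct, then it is an approximate equilibrium. The following theorem provides such a forecast. One should read $C_{i,s}$ as the set of forecasts under which player $i$ is willing to play $s$.

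\begin{theorem}\label{fixed}
Let $A=\prod_{i=1}^nA_i$ be a product of finite nonempty sets, let $N\ge n$ and $\delta>0$, and let $g:A\to\bbr^N$ satisfy $\|g(a)-g(a')\|_\infty\le\delta$ whenever $a$ and $a'$ differ in one coordinate. For each $i$ let $\{C_{i,s}\}_{s\in A_i}$ be closed sets that cover $\bbr^N$. Then there are $a\in A$ and $y\in\bigcap_iC_{i,a_i}$ such that
\[\|g(a)-y\|_\infty\le5\delta\sqrt n\,\bigl(8+\log(N/n)\bigr).\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{yes}]
We may assume that $\delta=\ep/\bigl(10\sqrt n\,(8+\log m)\bigr)$ and, by duplicating strategies, that every player has exactly $m$ of them. Let $N=mn$, index the coordinates of $\bbr^N$ by the pairs $(i,s)$ with $s\in A_i$, and put
\[g_{i,s}(a)=f_i(s,a_{-i}),\qquad C_{i,s}=\{y: y_{i,s}\ge y_{i,s'}\text{ for all }s'\in A_i\}.\]
Theorem~\ref{fixed} gives $a$ and $y\in\bigcap_iC_{i,a_i}$ with $\|g(a)-y\|_\infty\le\ep/2$. For every player $i$ and every $s\in A_i$,
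\[f_i(s,a_{-i})\le y_{i,s}+\ep/2\le y_{i,a_i}+\ep/2\le f_i(a)+\ep.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{fixed}}\label{sec-proof-fixed}

If the theorem fails, then at every pair $(a,y)$ either some player wants to change strategy or the forecast is far off and should be revised. We record these two kinds of moves in a matrix. The matrix is bipartite and of odd order, so it is singular. On the other hand, its signs are chosen so that different moves anticommute, which makes its square close to a positive diagonal matrix. The main error comes from the effect of the players' moves on the revisions, and the Lipschitz condition keeps it small.

In this section $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix, $[X,Z]=XZ-ZX$, and $x^+=\max\{x,0\}$. A real function on a finite set is identified with the corresponding diagonal matrix.

After rescaling $g$ and the sets $C_{i,s}$ we may assume that $\delta=1/10$. The bound to be proved is then
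\[t=\sqrt n\,\bigl(4+\tfrac12\log(N/n)\bigr).\]
Suppose that the conclusion is false. Regard the sets $A_i$ as disjoint, and for $s\in A_i$ let $d_s(y)=\min\{1,\dist(y,C_{i,s})\}$, with $d_s=1$ if $C_{i,s}$ is empty. For each $a\in A$ the continuous function $\max_id_{a_i}$ is positive on the compact set $\{y:\|g(a)-y\|_\infty\le t\}$. Hence there is $\eta>0$ such that, for all $a$ and $y$,
\begin{equation}\label{failure}
\|g(a)-y\|_\infty\le t\quad\Longrightarrow\quad d_{a_i}(y)\ge2\eta\ \text{ for some }i.
\end{equation}

\subsection*{The moves of the players}
Fix a linear order on $U=\bigcup_iA_i$. Let $\Omega$ be the family of all $\omega\subseteq U$ that meet every $A_i$. Note that $|\Omega|=\prod_i(2^{|A_i|}-1)$ is odd. To each $\omega\in\Omega$ we attach the profile $a(\omega)$ whose $i$-th coordinate is the least element of $\omega\cap A_i$. Call $\omega$ and $\omega'$ \emph{adjacent} if they differ by adding or deleting one element. In that case $a(\omega)$ and $a(\omega')$ differ in at most one coordinate. Let $E$ be the diagonal matrix with entries $(-1)^{|\omega|}$.

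\begin{lemma}\label{players}
There are symmetric $\Omega\times\Omega$ matrices $P_y$, continuous in $y\in\bbr^N$, with the following properties.
\begin{enumerate}
\item[(a)] $P_y(\omega,\omega')=0$ unless $\omega$ and $\omega'$ are adjacent. In particular $EP_y=-P_yE$.
\item[(b)] $P_y^2$ is diagonal with entries in $[0,1]$. In particular $\|P_y\|\le1$.
\item[(c)] $P_y^2(\omega,\omega)=1$ whenever $\|g(a(\omega))-y\|_\infty\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the space with orthonormal basis $\{e_S:S\subseteq U\}$ define, for $s\in U$,
\[\gamma_se_S=(-1)^{\#\{s'\in S\,:\,s'<s\}}\,e_{S\triangle\{s\}}.\]
These operators are symmetric, satisfy $\gamma_s^2=I$, and anticommute in pairs. Therefore
\begin{equation}\label{clifford}
\Bigl(\sum_sc_s\gamma_s\Bigr)^2=\Bigl(\sum_sc_s^2\Bigr)I\qquad\text{for all real }c_s.
\end{equation}
Fix $y$ and write $d_s=d_s(y)$. For each $i$ let $(w_s)_{s\in A_i}$ be the unit vector obtained by normalizing $\bigl((\eta-d_s)^+\bigr)_{s\in A_i}$. The latter vector is nonzero because the sets $C_{i,s}$ cover $\bbr^N$. For $\omega\in\Omega$ define $b(\omega),h(\omega)\in\bbr^n$ by
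\[b_i(\omega)=\max_{s\in\omega\cap A_i}(d_s-\eta)^+,\qquad h(\omega)=\frac{b(\omega)}{\max\{\eta,\|b(\omega)\|\}},\]
and put
\[P_ye_\omega=\sum_{i=1}^n\sum_{s\in A_i}h_i(\omega)\,w_s\,\gamma_se_\omega.\]
All the coefficients are continuous in $y$.

Suppose that $s\in A_i$ and $h_i(\omega)w_s\ne0$. Then $d_s<\eta$, while $\omega\cap A_i$ contains some $s'$ with $d_{s'}>\eta$. Hence $\omega\triangle\{s\}$ belongs to $\Omega$, and $b(\omega\triangle\{s\})=b(\omega)$. It follows that for each $b\in\bbr^n$ the span of $\{e_\omega:\omega\in\Omega,\ b(\omega)=b\}$ is invariant under $P_y$. On this span $P_y$ agrees with a single operator $\sum_sc_s\gamma_s$, for which $\sum_sc_s^2=\min\{1,\|b\|^2/\eta^2\}$. So $P_y$ is symmetric and satisfies (a), and (b) follows from~\eqref{clifford}. Under the hypothesis of (c), \eqref{failure} gives $b_i(\omega)\ge\eta$ for some $i$, which proves (c).
\end{proof}

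\subsection*{The revisions of the forecast}
Define a continuous, strictly decreasing function $\phi$ on $(0,\infty)$ by
\[\phi(u)=\begin{cases}1/u,&u\le\sqrt n,\\ n^{-1/2}e^{1-u/\sqrt n},&u\ge\sqrt n.\end{cases}\]
The value of $t$ was chosen so that
\begin{equation}\label{phi-t}
\sqrt N\,\phi(t)=e^{-3}.
\end{equation}
For $z\in\bbr^N$ let $\tau_0(z)$ be the unique number greater than $\|z\|_\infty$ such that
\[\sum_{l=1}^N\phi\bigl(\tau_0(z)-|z_l|\bigr)^2=1,\]
and let $\tau(z)=\max\{\tau_0(z),t\}$. For each index $\alpha=(l,\sigma)$ with $1\le l\le N$ and $\sigma\in\{+1,-1\}$, put
\[u_\alpha(z)=\tau(z)-\sigma z_l,\qquad p_\alpha(z)=\bigl(\phi(u_\alpha(z))-\phi(t)\bigr)^+.\]
When $z$ is the error of the forecast, $p_{l,\sigma}(z)$ will be the weight of the move that shifts its $l$-th coordinate in direction $\sigma$.

\begin{lemma}\label{weights}
For all $z,z'\in\bbr^N$ the following hold.
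\begin{enumerate}
\item[(a)] $|u_\alpha(z)-u_\alpha(z')|\le2\|z-z'\|_\infty$. In particular $p_\alpha$ is continuous.
\item[(b)] $0\le p_\alpha(z)\le1$, and $p_{l,\sigma}(z)>0$ only if $\sigma z_l>0$.
\item[(c)] $\sum_\alpha\phi(u_\alpha(z))^2\le1+e^{-6}$.
\item[(d)] If $\|z\|_\infty>t$ then $\sum_\alpha p_\alpha(z)^2\ge0.9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=\|z-z'\|_\infty$. Then $\tau_0(z)+c-|z_l'|\ge\tau_0(z)-|z_l|$ for every $l$, so $\tau_0(z')\le\tau_0(z)+c$ by monotonicity. By symmetry $\tau_0$, and hence $\tau$, changes by at most $c$. This gives (a).

The two numbers $u_{l,\pm1}$ are $\tau-|z_l|$ and $\tau+|z_l|$. We have $\sum_l\phi(\tau-|z_l|)^2\le1$ and $\phi(\tau+|z_l|)\le\phi(t)$. This gives $p_\alpha\le1$ and, by~\eqref{phi-t}, also (c). If $p_{l,\sigma}>0$ then $\tau-\sigma z_l<t\le\tau$, which completes (b).

If $\|z\|_\infty>t$ then $\tau=\tau_0$, so $\bigl(\phi(\tau-|z_l|)\bigr)_l$ is a unit vector. Subtracting $\phi(t)$ from each entry and taking positive parts moves it by at most $\sqrt N\phi(t)$. Hence $\sum_\alpha p_\alpha^2\ge(1-e^{-3})^2>0.9$.
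\end{proof}

We write $p_\alpha^y$ for the diagonal $\Omega\times\Omega$ matrix with entries $p_\alpha\bigl(g(a(\omega))-y\bigr)$.

The forecast will move on a fine grid. Let $M=1+\max_a\|g(a)\|_\infty$, let $K$ be a positive integer to be chosen later, and put
\[J=\{-K,\dots,K\}^N,\qquad y(j)=Mj/K\quad(j\in J).\]
For $\sigma=\pm1$ there is exactly one way to split $\{-K,\dots,K\}\setminus\{\sigma K\}$ into pairs of consecutive integers. Define the $J\times J$ matrix $R_{l,\sigma}$ by $R_{l,\sigma}e_j=0$ if $j_l=\sigma K$, and otherwise by
\[R_{l,\sigma}e_j=(-1)^{j_1+\dots+j_{l-1}}e_{j'},\]
where $j'$ is obtained from $j$ by replacing $j_l$ with its partner in this splitting. The matrix $R_{l,\sigma}$ is symmetric, and $R_{l,\sigma}^2$ is the projection onto the coordinates $j$ with $j_l\ne\sigma K$. If $l<l'$, then applying $R_{l,\sigma}$ reverses the sign used by $R_{l',\sigma'}$, while applying $R_{l',\sigma'}$ does not affect the sign used by $R_{l,\sigma}$. So these two matrices anticommute. Consequently $(\sum_lc_lR_{l,\sigma})^2=\sum_lc_l^2R_{l,\sigma}^2$ for each $\sigma$, and adding the contributions of the two values of $\sigma$ gives
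\begin{equation}\label{R-norm}
\Bigl\|\sum_\alpha c_\alpha R_\alpha\Bigr\|\le\sqrt2\,\Bigl(\sum_\alpha c_\alpha^2\Bigr)^{1/2}\qquad\text{for all real }c_\alpha.
\end{equation}

\subsection*{The dimension count}
For $y\in\bbr^N$ define a symmetric matrix on $\bbr^\Omega\otimes\bbr^J$ by
\[D_y=P_y\otimes I+\sum_\alpha Ep_\alpha^y\otimes R_\alpha.\]
We write a vector in this space as $\xi=(\xi_j)_{j\in J}$ with $\xi_j\in\bbr^\Omega$. The next lemma is the main estimate. Its constant does not depend on $K$.

\begin{lemma}\label{gap}
If $\xi_j=0$ whenever $\|y(j)-y\|_\infty>1$, then $\|D_y\xi\|^2\ge0.03\,\|\xi\|^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Let $\zeta=1/\bigl(20(2N+1)\bigr)$, and choose an even integer $r_0\ge2$ with $(1+\zeta^2)^{r_0/2}>(2r_0+1)^N$. By uniform continuity on $[-M,M]^N$ we can choose $K$ so large that, for all $j,j'\in J$ with $\|j-j'\|_\infty\le r_0+1$ and all $\alpha$,
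\begin{equation}\label{fine}
\|y(j)-y(j')\|_\infty\le1,\qquad\|P_{y(j)}-P_{y(j')}\|\le\zeta,\qquad\|p_\alpha^{y(j)}-p_\alpha^{y(j')}\|\le\zeta.
\end{equation}
Let $D$ be the matrix whose row $(\omega,j)$ is the row $(\omega,j)$ of $D_{y(j)}$. That is,
\[(D\xi)_j=P_{y(j)}\xi_j+\sum_\alpha Ep_\alpha^{y(j)}\bigl((I\otimes R_\alpha)\xi\bigr)_j.\]
This writes $D$ as a sum of $2N+1$ matrices of norm at most $1$, so $\|D\|\le2N+1$. Moreover, $(D\xi)_j$ depends only on the $\xi_{j'}$ with $\|j-j'\|_\infty\le1$.

Divide the indices $(\omega,j)$ into two classes by the parity of $|\omega|+j_1+\dots+j_N$. Every nonzero entry of $D$ joins indices in different classes. The number of indices, $|\Omega|(2K+1)^N$, is odd, so one class is larger than the other. Thus $D$ maps a space into one of smaller dimension, and there is $\xi\ne0$ with $D\xi=0$.

It remains to localize $\xi$. Choose $j^*$ that maximizes $\|\xi_j\|$, and let
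\[y=y(j^*),\qquad B_r=\{j\in J:\|j-j^*\|_\infty\le r\},\qquad V_r=\sum_{j\in B_r}\|\xi_j\|^2.\]
Since $0<V_0$ and $V_{r_0}\le(2r_0+1)^NV_0$, there is an even $r$ with $2\le r\le r_0$ and $V_r\le(1+\zeta^2)V_{r-2}$. Let $\xi'$ and $\xi''$ be the restrictions of $\xi$ to $B_r$ and to $B_r\setminus B_{r-2}$, extended by zero. Then $\xi'\ne0$ and $\|\xi''\|\le\zeta\|\xi'\|$.

For $j\in B_{r-1}$ we have $(D\xi')_j=(D\xi)_j=0$, and for $j\notin B_{r-1}$ we have $(D\xi')_j=(D\xi'')_j$. Hence $\|D\xi'\|\le(2N+1)\zeta\|\xi'\|$. The vector $(D-D_y)\xi'$ vanishes outside $B_{r+1}$, so comparing the $2N+1$ terms by~\eqref{fine} gives $\|(D-D_y)\xi'\|\le(2N+1)\zeta\|\xi'\|$. Therefore $\|D_y\xi'\|\le0.1\,\|\xi'\|$. By~\eqref{fine}, Lemma~\ref{gap} applies to $\xi'$, and we have a contradiction.
\end{proof}

\subsection*{The norm estimate}
To prove Lemma~\ref{gap} we need two bounds on matrices. The first is a standard form of Bernstein's inequality (see~\cite[Chapter 11]{Boa}), and we include its short proof.

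\begin{lemma}\label{bernstein}
Let $P$ be an $\Omega\times\Omega$ matrix, $v:\Omega\to\bbr$ and $c>0$. If $P(\omega,\omega')=0$ whenever $|v(\omega)-v(\omega')|>c$, then $\|[v,P]\|\le c\|P\|$.
\end{lemma}

\begin{proof}
The Fourier series of the triangle wave gives, for $|x|\le c$,
\[x=\frac{8c}{\pi^2}\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^2}\sin\frac{(2k+1)\pi x}{2c}.\]
The absolute values of the coefficients add up to $c$. Substitute $x=v(\omega)-v(\omega')$ and multiply by $P(\omega,\omega')$. The left side becomes the entry of $[v,P]$. On the right side, the matrix with entries $P(\omega,\omega')\sin\bigl(\lambda(v(\omega)-v(\omega'))\bigr)$ equals $\frac1{2\mathrm i}\bigl(e^{\mathrm i\lambda v}Pe^{-\mathrm i\lambda v}-e^{-\mathrm i\lambda v}Pe^{\mathrm i\lambda v}\bigr)$, whose norm is at most $\|P\|$.
\end{proof}

\begin{lemma}\label{absolute}
Let $Q(\omega,\omega')=|P_y(\omega,\omega')|$ if $a(\omega)\ne a(\omega')$, and $Q(\omega,\omega')=0$ otherwise. Then $\|Q\|\le2\sqrt n$.
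\end{lemma}

\begin{proof}
Write $Q=T+T^\top$, where $T$ keeps the entries with $\omega\supset\omega'$. If $T(\omega,\omega')\ne0$, then $\omega'$ is obtained from $\omega$ by deleting the least element of $\omega\cap A_i$ for some $i$. So each row of $T$ has at most $n$ nonzero entries. Each column of $T$ has Euclidean norm at most $\|P_y\|\le1$. By the Cauchy--Schwarz inequality,
\[\|Tv\|^2\le n\sum_{\omega,\omega'}T(\omega,\omega')^2v(\omega')^2\le n\|v\|^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gap}]
We drop $y$ from the notation, and regard $u_\alpha$ and $p_\alpha$ as functions on $\Omega$ by evaluating them at $z=g(a(\omega))-y$. Since $\delta=1/10$, Lemma~\ref{weights}(a) gives
\begin{equation}\label{step}
|u_\alpha(\omega)-u_\alpha(\omega')|\le1/5\qquad\text{for adjacent }\omega,\omega'.
\end{equation}
We have $EP=-PE$, the matrices $R_\alpha$ with different $l$ anticommute, and $p_{l,+1}p_{l,-1}=0$ by Lemma~\ref{weights}(b). Therefore
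\begin{equation}\label{square}
D_y^2=P^2\otimes I+\sum_\alpha p_\alpha^2\otimes R_\alpha^2+\sum_\alpha E[p_\alpha,P]\otimes R_\alpha.
\end{equation}

Consider first the two diagonal terms. If $p_{l,\sigma}(\omega)>0$, then $\sigma y_l<\sigma g_l(a(\omega))\le M-1$. So every $j$ with $\xi_j\ne0$ satisfies $\sigma y(j)_l<M$, that is, $j_l\ne\sigma K$. Hence $(p_\alpha^2\otimes R_\alpha^2)\xi=(p_\alpha^2\otimes I)\xi$. By Lemmas~\ref{players}(c) and~\ref{weights}(d), every diagonal entry of $P^2+\sum_\alpha p_\alpha^2$ is at least $0.9$. Thus these two terms contribute at least $0.9\,\|\xi\|^2$ to $\langle\xi,D_y^2\xi\rangle=\|D_y\xi\|^2$.

To bound the last term of~\eqref{square}, we split each weight according to the two branches of $\phi$. Let $\bar u_\alpha=\min\{u_\alpha,\sqrt n\}$ and $\psi=\min\{\phi,n^{-1/2}\}$. Since $\phi(t)\le n^{-1/2}$,
\[p_\alpha=p_\alpha'+p_\alpha'',\qquad\text{where}\quad p_\alpha'=\frac1{\bar u_\alpha}-\frac1{\sqrt n},\quad p_\alpha''=\bigl(\psi(u_\alpha)-\phi(t)\bigr)^+.\]

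\emph{The part $p'$.} We have $[p_\alpha',P]=-\bar u_\alpha^{-1}[\bar u_\alpha,P]\bar u_\alpha^{-1}$. If the entry $(\omega,\omega')$ of $[\bar u_\alpha,P]$ is nonzero, then $\omega$ and $\omega'$ are adjacent and $u_\alpha<\sqrt n$ at one of them. By~\eqref{step}, $u_\alpha<\sqrt n+1/5$ at both. Let $k_\alpha$ equal $1/\bar u_\alpha$ where $u_\alpha<\sqrt n+1/5$, and $0$ elsewhere. Then
\[[p_\alpha',P]=-k_\alpha[\bar u_\alpha,P]k_\alpha\qquad\text{and}\qquad0\le k_\alpha\le e^{1/5}\phi(u_\alpha).\]
By~\eqref{step} and Lemma~\ref{bernstein}, $\|[\bar u_\alpha,P]\|\le1/5$. Using $\|R_\alpha\|\le1$ and then Lemma~\ref{weights}(c), we obtain
\begin{equation}\label{first}
\Bigl|\Bigl\langle\xi,\sum_\alpha\bigl(E[p_\alpha',P]\otimes R_\alpha\bigr)\xi\Bigr\rangle\Bigr|\le\frac15\sum_\alpha\|(k_\alpha\otimes I)\xi\|^2\le\frac{e^{2/5}(1+e^{-6})}5\,\|\xi\|^2\le0.3\,\|\xi\|^2.
\end{equation}

\emph{The part $p''$.} The function $\log\psi$ is Lipschitz with constant $n^{-1/2}$, and $|e^x-e^{x'}|\le|x-x'|(e^x+e^{x'})/2$. So for adjacent $\omega,\omega'$, \eqref{step} gives
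\[|p_\alpha''(\omega)-p_\alpha''(\omega')|\le\frac1{5\sqrt n}\cdot\frac{\phi(u_\alpha(\omega))+\phi(u_\alpha(\omega'))}2.\]
By Lemma~\ref{weights}(c), the vector of these differences, indexed by $\alpha$, has norm at most $\sqrt{1+e^{-6}}/(5\sqrt n)$. It is zero if $a(\omega)=a(\omega')$. Now view $\sum_\alpha E[p_\alpha'',P]\otimes R_\alpha$ as an $\Omega\times\Omega$ array of $J\times J$ blocks. The block $(\omega,\omega')$ is
\[\pm P(\omega,\omega')\sum_\alpha\bigl(p_\alpha''(\omega)-p_\alpha''(\omega')\bigr)R_\alpha,\]
and by~\eqref{R-norm} its norm is at most $Q(\omega,\omega')\sqrt{2(1+e^{-6})}/(5\sqrt n)$. The norm of a block matrix is at most the norm of any matrix whose entries bound the norms of its blocks. Hence Lemma~\ref{absolute} gives
\begin{equation}\label{second}
\Bigl\|\sum_\alpha E[p_\alpha'',P]\otimes R_\alpha\Bigr\|\le2\sqrt n\cdot\frac{\sqrt{2(1+e^{-6})}}{5\sqrt n}\le0.57.
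\end{equation}

Combining the diagonal bound with~\eqref{first} and~\eqref{second}, we get $\|D_y\xi\|^2\ge(0.9-0.3-0.57)\|\xi\|^2$.
\end{proof}

\section{Proof of Theorem~\ref{no}}\label{sec-proof-no}

We combine the two constructions of~\cite{AS}. In the first, two teams play matching pennies with signs given by a random matrix. In the second, every player holds many coins. Here each team is divided into about $\log_2m$ groups, and a player holds one coin for each group of opponents. We need the following variant of the lemma used in the first construction. It holds for matrices of every odd order.

\begin{lemma}\label{matrix}
For every odd $q\ge1$ there is a $q\times q$ matrix $H$ with entries $\pm1$ such that $\|H^\top x\|_1>q^{3/2}/6$ for all $x\in\{+1,-1\}^q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{no}]
Let $b=\min\{\lfloor\log_2m\rfloor,\lfloor n/2\rfloor\}$, and let $q$ be the largest odd integer with $2bq\le n$. Then
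\begin{equation}\label{bq}
b\ge\tfrac13\min\{n,\log m\}\qquad\text{and}\qquad3q\ge q+2>\frac n{2b}.
\end{equation}
There are $bq$ row players $(\alpha,i)$ and $bq$ column players $(\beta,j)$, where $1\le\alpha,\beta\le b$ and $1\le i,j\le q$. The remaining players have one strategy and payoff zero. Row player $(\alpha,i)$ chooses a sign $x^{\alpha\beta}_i$ for every $\beta$, and column player $(\beta,j)$ chooses a sign $y^{\alpha\beta}_j$ for every $\alpha$. So each of them has $2^b\le m$ strategies. With $H$ as in Lemma~\ref{matrix}, their payoffs are, respectively,
\[\frac\delta2\sum_\beta x_i^{\alpha\beta}\bigl(Hy^{\alpha\beta}\bigr)_i\qquad\text{and}\qquad-\frac\delta2\sum_\alpha y_j^{\alpha\beta}\bigl(H^\top x^{\alpha\beta}\bigr)_j.\]
Each player's payoff involves at most one sign of any given opponent, so this is a polymatrix game in $L(n,m,\delta)$.

Fix any profile. The payoffs add up to zero. Every row player has a strategy with nonnegative payoff, and the best-response payoffs of the column players add up to
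\[\frac\delta2\sum_{\alpha,\beta}\|H^\top x^{\alpha\beta}\|_1>\frac{\delta b^2q^{3/2}}{12}.\]
Hence one of these $2bq$ players can gain more than $\delta b\sqrt q/24$ by deviating. By~\eqref{bq},
\[\frac{\delta b\sqrt q}{24}>\frac{\delta\sqrt{bn}}{24\sqrt6}\ge\frac{\delta\sqrt{n\min\{n,\log m\}}}{24\sqrt{18}},\]
and $24\sqrt{18}<102$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{matrix}]
Choose the entries of $H$ independently and uniformly. For fixed $x$, the coordinates of $H^\top x$ are independent copies of a sum $S$ of $q$ random signs. The variable $S$ takes only odd values, each with probability at most $1/\sqrt q$. So for $\lambda=6/\sqrt q$,
\[\bbe\,e^{-\lambda|S|}\le\frac2{\sqrt q}\sum_{k\ge0}e^{-\lambda(2k+1)}=\frac1{\sqrt q\,\sinh\lambda}\le\frac16.\]
By Markov's inequality, $\bbp\bigl(\|H^\top x\|_1\le q^{3/2}/6\bigr)\le(e/6)^q<2^{-q}$. A union bound over $x$ finishes the proof.
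\end{proof}

\section{Large strategy sets}\label{sec-strategy}

Let $\delta^*(n,m)$ be the supremum of the numbers $\delta$ for which every game in $L(n,m,\delta)$ has a pure $1$-equilibrium. By scaling, the corresponding threshold for $\ep$-equilibria is $\ep\,\delta^*(n,m)$.

\begin{corollary}\label{threshold}
There is an absolute constant $c>0$ such that, for all $m,n\ge2$,
\[\frac c{(\log n)^{1/4}}\le\delta^*(n,m)\sqrt{n\min\{n,\log m\}}\le102.\]
If $m$ is bounded, or if $m\ge n^\kappa$ for a fixed $\kappa>0$, then the left side can be replaced by a positive constant depending only on the bound or on $\kappa$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{no}. The lower bound follows from Theorem~\ref{yes} when $m$ is bounded, and from~\eqref{old} when $m\ge n^\kappa$. For $m\le n$, Theorem~\ref{yes} and~\eqref{old} bound the middle expression from below by constant multiples of $(\log m)^{-1/2}$ and $(\log m/\log n)^{1/2}$. The larger of these two numbers is at least their geometric mean, $(\log n)^{-1/4}$.
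\end{proof}

The case left open is $m\to\infty$ with $m=n^{o(1)}$. We expect that Theorem~\ref{no} gives the right order there too, that is, that Theorem~\ref{yes} holds with a constant multiple of $\sqrt{\log m}$ in place of $8+\log m$ for $m\ge2$. We have not been able to prove this. The loss occurs in~\eqref{second}, which lets $\phi$ decay only exponentially, at rate of order $n^{-1/2}$.

For polymatrix games the expected bound is true, so better counterexamples would need payoffs that are not additive. This is a routine consequence of Spencer's theorem and the dyadic rounding of Lov\'asz, Spencer and Vesztergombi~\cite{LSV}. We use Spencer's theorem~\cite{Spe} in the following form: there is an absolute constant $C_0$ such that any vectors $v_1,\dots,v_k\in[-1,1]^N$ admit signs with $\|\sum_j\pm v_j\|_\infty\le C_0\sqrt{k\log(2+N/k)}$.

\begin{proposition}\label{polymatrix}
There is an absolute constant $C$ such that, for $m,n\ge2$ and $\delta>0$, every polymatrix game in $L(n,m,\delta)$ has a pure $C\delta\sqrt{n\log m}$-equilibrium.
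\end{proposition}

\begin{proof}
For a mixed profile $\nu$ let $F(\nu)$ be the vector of the at most $mn$ expected payoffs $f_i(s,\nu_{-i})$. In a polymatrix game $F$ is affine. Let $\mu$ be a Nash equilibrium. For large $h$ there is a mixed profile $\nu^h$, supported within the support of $\mu$, whose probabilities are multiples of $2^{-h}$ and which satisfies $\|F(\nu^h)-F(\mu)\|_\infty\le\delta$.

Suppose that $1\le l\le h$ and that the probabilities of $\nu^l$ are multiples of $2^{-l}$. Each player has an even number of strategies whose probability is an odd multiple of $2^{-l}$. Split these into pairs, at most $n2^l$ pairs in all. Moving mass $2^{-l}$ within a pair, in one direction or the other, changes $F$ by $\pm2^{-l}\delta v$ for a vector $v$ with entries in $[-1,1]$. Choosing all the directions by Spencer's theorem, after padding with zero vectors, we get a profile $\nu^{l-1}$ with
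\[\|F(\nu^{l-1})-F(\nu^l)\|_\infty\le C_0\,2^{-l/2}\,\delta\sqrt{n\log(2+m)}.\]
Its probabilities are multiples of $2^{-(l-1)}$, and its support is contained in that of $\nu^l$. Thus $\nu^0$ is a pure profile in the support of $\mu$, and $\|F(\nu^0)-F(\mu)\|_\infty=O(\delta\sqrt{n\log m})$. Each strategy in $\nu^0$ is a best response to $\mu$, so no player can gain more than twice this amount by deviating from $\nu^0$.
\end{proof}

\appendix
\section{Self-purification needs the logarithm}\label{sec-purification}

The pure equilibrium in Proposition~\ref{polymatrix}, like the one found in~\cite{AS}, lies in the support of a Nash equilibrium. The following example shows that Theorem~\ref{yes} cannot be proved in this way. Its design, with matching pennies players watched by observers, follows an example of Arieli and Babichenko~\cite[Proposition 1]{AB}.

\begin{example}\label{example}
Let $k$ be large and even, and let $x$ be uniformly distributed on $\{+1,-1\}^k$. There are $v_1,\dots,v_k\in\{+1,-1\}^k$ such that
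\[\theta=\tfrac12\,\bbe\max_j\langle v_j,x\rangle\ge\tfrac12\sqrt{k\log k}.\]
Indeed, if the $v_j$ are chosen at random, the inner products are $k$ independent sums of $k$ random signs, and their expected maximum is $(1+o(1))\sqrt{2k\log k}$.

The game has $n=2k$ players. The first $k$ choose the coordinates of $x$, and are split into pairs that play matching pennies for stakes $\pm1$. The other $k$ players are observers. Observer $l$ either stays out and gets $0$, or enters and gets
\[\max_j\langle v_j,x\rangle-\langle v_l,x\rangle-\theta.\]
\end{example}

This game belongs to $L(n,2,4)$. In any Nash equilibrium $x$ is uniform, so entering has expected payoff $\theta>0$ and all the observers enter. But for every realization of $x$, an observer who attains the maximum gets $-\theta$. So the Nash equilibrium is unique, and no profile in its support is an $\ep$-equilibrium for any $\ep<\theta$, where $\theta$ is at least a constant multiple of $\sqrt{n\log n}$.

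\begin{thebibliography}{99}

\bibitem{AB}
Itai Arieli and Yakov Babichenko.
\newblock Simple approximate equilibria in games with many players.
\newblock In {\em Proceedings of the 2017 ACM Conference on Economics and Computation}, pages 681--691, 2017. arXiv:1701.07956.

\bibitem{AS}
Yaron Azrieli and Eran Shmaya.
\newblock Lipschitz games.
\newblock {\em Math. Oper. Res.}, 38(2):350--357, 2013. arXiv:1107.1520.

\bibitem{Boa}
Ralph~P. Boas.
\newblock {\em Entire Functions}.
\newblock Academic Press, New York, 1954.

\bibitem{DK}
Joyee Deb and Ehud Kalai.
\newblock Stability in large {B}ayesian games with heterogeneous players.
\newblock {\em J. Econom. Theory}, 157:1041--1055, 2015.

\bibitem{GK1}
Paul~W. Goldberg and Matthew~J. Katzman.
\newblock Lower bounds for the query complexity of equilibria in {L}ipschitz games.
\newblock arXiv:2107.03898, 2021.

\bibitem{GK2}
Paul~W. Goldberg and Matthew~J. Katzman.
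\newblock {PPAD}-complete approximate pure {N}ash equilibria in {L}ipschitz games.
\newblock {\em Theoret. Comput. Sci.}, 980:114218, 2023.

\bibitem{Hua}
Hao Huang.
\newblock Induced subgraphs of hypercubes and a proof of the {S}ensitivity {C}onjecture.
\newblock {\em Ann. of Math.}, 190(3):949--955, 2019.

\bibitem{Kal}
Ehud Kalai.
\newblock Large robust games.
\newblock {\em Econometrica}, 72(6):1631--1665, 2004.

\bibitem{LSV}
L\'aszl\'o Lov\'asz, Joel Spencer, and Katalin Vesztergombi.
\newblock Discrepancy of set-systems and matrices.
\newblock {\em European J. Combin.}, 7(2):151--160, 1986.

\bibitem{PV}
Lucas Pesenti and Adrian Vladu.
\newblock Discrepancy minimization via regularization.
\newblock In {\em Proceedings of the 2023 ACM-SIAM Symposium on Discrete Algorithms}, pages 1734--1758, 2023. arXiv:2211.05509.

\bibitem{Sch}
David Schmeidler.
\newblock Equilibrium points of nonatomic games.
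\newblock {\em J. Statist. Phys.}, 7:295--300, 1973.

\bibitem{Spe}
Joel Spencer.
\newblock Six standard deviations suffice.
\newblock {\em Trans. Amer. Math. Soc.}, 289(2):679--706, 1985.

\bibitem{WXY}
Jinmin Wang, Zhizhang Xie, and Guoliang Yu.
\newblock A proof of {G}romov's cube inequality on scalar curvature.
\newblock arXiv:2105.12054, 2021.

\bibitem{Wit}
Edward Witten.
\newblock Supersymmetry and {M}orse theory.
\newblock {\em J. Differential Geom.}, 17(4):661--692, 1982.

\end{thebibliography}

\end{document}
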